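# The exact genus of systolic embeddings of graphs in translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Sanki proved that every simple graph on $n$ vertices is the graph of shortest saddle connections of a translation surface of genus about $n^2/2$, with no complementary region a disk. We show that the optimal bound is $1+\lceil n(n-3)/4\rceil$ for every $n\ge5$. We determine all possible genera for complete graphs and for 14-edge-connected graphs. We also show that every sufficiently connected simple graph has a cellular systolic embedding, in the largest genus allowed by Euler's formula.

## 1. Introduction

Graphs are finite and have at least one edge. Loops and parallel edges are allowed unless the graph is called simple. We write $n$ and $m$ for the numbers of vertices and edges. For a connected graph, $\beta=m-n+1$.

We use the definitions of [DS, D]. The *systolic graph* of a closed translation surface has the singular points as vertices and the shortest saddle connections as edges. On a torus, marked points replace singular points. A *systolic embedding* of $G$ is a translation surface whose systolic graph is isomorphic to $G$. It is *essential* if no complementary region is a disk, and *cellular* if every complementary region is a disk. Let $P(G)$ be the set of genera of essential systolic embeddings of $G$.

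### Previous results

Dey and Sanki ask which graphs have systolic embeddings, and what the extremal genera are ([DS]; [D, Questions 1 and 2]). Their main theorem is that $P(G)\neq\emptyset$. Their construction applies to subgraphs of complete graphs and gives, for simple $G$,

$$
\min P(G)\le
\begin{cases}
(n-1)(n-2)/2 & n\ge5\text{ odd},\\
n(n-1)/2 & n\ge6\text{ even},\\
6& n\le4.
\end{cases}
$$

They construct cellular systolic embeddings for wedges of circles, where they find all possible genera, and for two explicit families of regular multigraphs. To my knowledge these are the best previous results.

### New results

**Theorem A.** For every $n\ge5$,
$$P(K_n)=\Big\{g:\ g\ge 1+\Big\lceil \frac{n(n-3)}4\Big\rceil\Big\},$$
and $P(K_4)=\{g:g\ge3\}$. Moreover, $P(K_n)\subseteq P(G)$ for every simple graph $G$ on $n\ge4$ vertices.

This is the optimal form of the Dey–Sanki bound.

| $n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
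|---|---|---|---|---|---|---|---|
| bound of [DS, D] | 6 | 6 | 15 | 15 | 28 | 28 | 45 |
| optimal bound | 3 | 4 | 6 | 8 | 11 | 15 | 19 |

Put
$$g_0(G)=1+\Big\lceil\frac{m-n}2\Big\rceil .$$

**Theorem B.** If $G$ is 14-edge-connected and $n\ge2$, then $P(G)=\{g:g\ge g_0(G)\}$.

**Theorem C.** For every graph $G$, the set $P(G)$ contains every integer
$$g\ge1+\sum_v\max\{1,\lceil \deg(v)/4\rceil\}.$$
Furthermore, $1+\frac m2-\frac n2\le\min P(G)\le 1+\frac m2+n$.

**Theorem D.** The graph $G$ has a cellular systolic embedding of genus $\lfloor\beta/2\rfloor$ if either

(a) $G$ is 14-edge-connected, $n\ge2$, and $\beta$ is even; or

(b) $G$ is simple, 3-connected and 20-edge-connected.

By Euler's formula, no cellular embedding has genus greater than $\lfloor\beta/2\rfloor$. Theorems B and D(b) apply in particular to almost all simple graphs. In every surface we construct, each vertex is a true singularity, with cone angle at least $4\pi$.

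I do not claim that the constants 14 and 20 are optimal. The graph $K_4$ shows that 14 cannot be replaced by 3 in Theorem B.

### Method

We draw two closed walks of the graph as the top and bottom of a lattice polygon. We then rotate the sides slightly so that all diagonals become longer than the sides.

The walks are built with a 3-cycle operation familiar from maximum genus theory [X]. They generalize the two faces of a bi-Eulerian embedding [EE]. The rotation of the horizontal sides uses the suspension vector of Masur and Veech [M, V]. Removing edges from a systolic graph by lengthening them is an idea from [DS].

## 2. Lower bounds

**Lemma 1.** If $g\in P(G)$, then $g\ge g_0(G)$. If also $g\ge2$, then $2g-2\ge n$.

*Proof.* A complementary region that is not a disk has Euler characteristic at most $0$. Hence $2-2g\le n-m$. If $g\ge2$, the vertices have cone angles $2\pi(1+o_v)$ with $o_v\ge1$, and Gauss–Bonnet gives $\sum o_v=2g-2$. ∎

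## 3. Schemes

Permutations are composed from right to left. A permutation is *cyclic* if it has a single orbit.

**Definition.** A *scheme* on $G$ consists of the following data.

1. A partition $E(G)=C\sqcup F_+\sqcup F_-$ with all loops in $C$, and an orientation of $C$. Elements of $C$ are called *arcs*. Each vertex must be the head of at least two arcs.
2. Permutations $s_+,s_-$ of $C$ such that the tail of $s_\pm(a)$ is the head of $a$.
3. Involutions $\mu_+,\mu_-$ of $C$ that fix all loops, and a bijection between the 2-cycles of $\mu_\pm$ and $F_\pm$. The edge assigned to $(a\ a')$ must join the heads of $a$ and $a'$.

We require that $s_+\mu_+$ and $s_-\mu_-$ be cyclic.

The permutation $\rho=s_-^{-1}s_+$ preserves heads. Let $k(v)$ be the number of its cycles on the arcs with head $v$. The scheme is *tight* if $k(v)=1$ for all $v$. It is *good* if $k(v)$ is odd for all but at most one $v$.

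**Lemma 2.** If $\pi$ is cyclic and $\gamma$ is a 3-cycle, then $\pi\gamma$ or $\pi\gamma^{-1}$ is cyclic.

*Proof.* Name the points moved by $\gamma$ as $a,b,c$, in the cyclic order of $\pi$. The orbit of $a$ under $\pi\cdot(a\ b\ c)$ is
$$\pi(b),\dots,c,\ \pi(a),\dots,b,\ \pi(c),\dots,a,$$
which contains every point. ∎

**Lemma 3.** If $G$ has a good scheme and $m-n$ is even, then $G$ has a tight scheme.

*Proof.* The cyclic permutations $s_\pm\mu_\pm$ have equal signs, so $\operatorname{sgn}\rho=(-1)^{|F_+|+|F_-|}$. Also $\operatorname{sgn}\rho=(-1)^{|C|-\sum k(v)}$. Thus $\sum k(v)\equiv m\equiv n \pmod 2$. Since the scheme is good, every $k(v)$ is odd.

Suppose $k(v)\ge3$. Let $\gamma$ be a 3-cycle on three arcs with head $v$ that lie in different cycles of $\rho$. We have $s_+\gamma\mu_+=(s_+\mu_+)(\mu_+\gamma\mu_+)$. By Lemma 2 this is cyclic, after inverting $\gamma$ if necessary.

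Replace $s_+$ by $s_+\gamma$. This replaces $\rho$ by $\rho\gamma$, which merges the three cycles. So $k(v)$ drops by 2 and no other value of $k$ changes. Repeat until the scheme is tight. ∎

Each step of this proof could equally be performed on $s_-$. The case $F_\pm=\emptyset$, $s_+=s_-$ corresponds to the theorem of Ellingham and Ellis-Monaghan [EE] that Eulerian graphs with all degrees $2$ mod $4$ have orientable bi-Eulerian embeddings.

## 4. From schemes to surfaces

**Proposition 4.** Let $G$ have a tight scheme. Form $H$ by adding an edge $e_0$ between any vertices $u_+,u_-$, which must be distinct if $n\ge2$. Then every spanning subgraph $G'$ of $H$ has a systolic embedding of genus $1+(m-n)/2$, where $m=|E(G)|$. The embedding is cellular if $G'=H$ and essential otherwise.

*Proof.* **Step 1: a lattice polygon.** List the arcs in the cyclic order of $s_\pm\mu_\pm$. After each arc $a$ moved by $\mu_\pm$, insert the corresponding edge of $F_\pm$, traversed from the head of $a$ to the head of $\mu_\pm a$. This gives a closed walk $W_\pm$. It traverses each arc once and each edge of $F_\pm$ once in each direction. No two consecutive steps lie in $F_\pm$.

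Start $W_\pm$ at a visit to $u_\pm$, and put $L=|C|$. Draw $W_+$ in the complex plane starting from $i$, and $W_-$ starting from $0$, with the following steps:

- an arc is the step $1$;
- the first traversal of an edge of $F_\pm$ is the step $\pm i$;
- its second traversal is the step $\mp i$.

The two paths are simple. They lie in $\operatorname{Im}z\ge1$ and $\operatorname{Im}z\le0$, and end at $L+i$ and $L$. Together with the segments $[0,i]$ and $[L,L+i]$, both labelled $e_0$, they bound a simple polygon $\Pi$.

We regard every unit step as a *side*, and its ends as *corners*. Each edge of $H$ labels two parallel sides, and $\Pi$ lies on opposite sides of them. Glue these pairs by translations. The gluing respects the labelling of corners by vertices of $G$.

Walk around the image of a corner, starting at the head of an arc $a$ on the top path. The next arc end met is the tail of $s_+(a)$. This is clear if $\mu_+a=a$. Otherwise we cross the vertical side following $a$ and arrive at the vertical side following $\mu_+a$, which is followed by $s_+\mu_+(\mu_+a)=s_+(a)$. A crossing of $e_0$ only rejoins the two ends of the walk.

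We next cross to the bottom path and, in the same way, reach the head of $s_-^{-1}s_+(a)$. So the classes of corners correspond to the cycles of $\rho$. By tightness they correspond to the vertices of $G$.

Between successive arc ends we turn through an angle of at least $\pi$. There are at least four arc ends at each vertex, so all cone angles are at least $4\pi$. Thus $H$ is embedded with one face, its vertices are exactly the singular points, and $2-2g=n-(m+1)+1$.

**Step 2: short saddle connections.** Perturb the side vectors slightly, keeping paired sides translates of each other. The polygon still closes, since both paths have displacement equal to the sum of the arc vectors. It stays simple. The cone angles are multiples of $2\pi$, so they do not change.

A saddle connection is a side, or is an interior diagonal, or crosses a side. In the last case, its first and last pieces each join a corner to a side not containing that corner. Such distances are at least 1 in $\Pi$. After a small perturbation, the saddle connection therefore has length greater than $3/2$.

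Corners at distance greater than 1 remain so. If an open unit segment between two corners lies outside $\Pi$, its midpoint remains outside. So, apart from the sides, only the interior unit diagonals of $\Pi$ can give saddle connections of length at most 1. These are of two kinds.

*Horizontal unit diagonals.* Such a diagonal spans three consecutive steps of one walk: the first traversal of some $e\in F_\pm$, an arc $a$, and the second traversal of some $e'\in F_\pm$. If $e=e'$, then $a$ is a loop moved by $\mu_\pm$, which is forbidden. Write $t(e)$ for the position of the first traversal of $e$ in its walk. Since $e\neq e'$,
$$t(e')<t(e). \tag{1}$$

*Vertical unit diagonals.* These are the segments $[j,j+i]$ with $j\in Z$, where
$$Z=\{j:\ 0<j<L,\ \text{both } j \text{ and } j+i \text{ are corners}\}.$$
The initial subwalks ending at these two corners traverse each edge of $F_\pm$ twice or not at all. Indeed, the distance of a path from its starting level is the number of edges of $F_\pm$ traversed exactly once so far.

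**Step 3: the starting points.** Let $C_j^\pm$ be the set of the first $j$ arcs of $W_\pm$. We can arrange that
$$C_j^+\ne C_j^-\quad\text{for all }j\in Z. \tag{2}$$
If $n=1$, start $W_+$ with the last arc of $W_-$.

Now let $u_+\neq u_-$, and suppose (2) fails at $j$. Write $W_\pm=X_\pm Y_\pm$, cutting at the corners $j+i$ and $j$. Then $X_+$ and $X_-$ define the same 1-chain. If they end at $x_\pm$, taking boundaries gives $x_+-u_+=x_--u_-$. Hence $x_+=u_+$, and we may replace $W_+$ by its cyclic shift $Y_+X_+$.

After this change, a nonempty common initial set of arcs contains an arc of $Y_+$, hence an arc of $Y_-$. It therefore contains all arcs of $X_-$, hence all arcs of $X_+$, hence all of $C$. So (2) holds.

**Step 4: the perturbation.** Fix $\tau\in\mathbb R^C$ and a small $\varepsilon>0$. Keep the vector $i$ for $e_0$. Give an arc $a$ the vector $\exp(i\varepsilon\tau_a)$. Give the first traversal of $e\in F_\pm$ the vector
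$$\sin(\varepsilon t(e))\pm i\cos(\varepsilon t(e)),$$
and give its second traversal the opposite vector. All sides still have length 1.

A horizontal unit diagonal now has real part $1+\varepsilon(t(e)-t(e'))+O(\varepsilon^2)$. By (1), this exceeds 1.

The vertical diagonal at $j\in Z$ now has length
$$1+\varepsilon\phi_j(\tau)+O(\varepsilon^2),\qquad\text{where}\quad 
\phi_j(\tau)=\sum_{a\in C_j^+}\tau_a-\sum_{a\in C_j^-}\tau_a. \tag{3}$$
Let $\pi_\pm(a)\in\{1,\dots,L\}$ be the position of $a$ among the arcs of $W_\pm$. Take $\tau_a=\pi_-(a)-\pi_+(a)$. Then
$$\phi_j(\tau)=\sum_{a\in C_j^+}\pi_-(a)+\sum_{a\in C_j^-}\pi_+(a)-2(1+\dots+j),$$
which is positive by (2). So the sides are exactly the shortest saddle connections, and the systolic graph is $H$.

Finally, multiply the vectors of the edges of $H$ not in $G'$ by $1+\delta$. For sufficiently small $\delta>0$, all the strict inequalities persist and the systolic graph is $G'$. Its complement is connected and has Euler characteristic $1-|E(H)\setminus E(G')|$. It is a disk exactly when $G'=H$. ∎

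**Corollary 5.** If $G$ has a good scheme, then $P(G)=\{g:g\ge g_0(G)\}$. This set is contained in $P(G')$ for every spanning subgraph $G'$ of $G$.

*Proof.* Choose $r$ so that $k(v)$ is odd for all $v\ne r$. We can add a loop at $r$ to the scheme as follows. Choose an arc $a$ leaving $r$. Insert the loop just before $a$ in the cycle notation of both $s_+$ and $s_-$, and let $\mu_\pm$ fix it. The permutations $s_\pm\mu_\pm$ stay cyclic, and $\rho$ only gains a fixed point at $r$. So the scheme stays good.

Given $g\ge g_0(G)$, add $2g-2-(m-n)$ such loops. Lemma 3 gives a tight scheme on the enlarged graph. Proposition 4 then gives a systolic embedding of $G'$ of genus $g$. It is essential because $e_0\notin G'$. Lemma 1 excludes smaller genera for $G$. ∎

**Proof of Theorem C.** Put $h(v)=\max\{1,\lceil\deg(v)/4\rceil\}$. Add $4h(v)-\deg(v)$ half-edges at each vertex $v$. Their total number is even, so we can pair them into edges. Also add a new cycle through all the vertices (a loop if $n=1$).

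The resulting graph $G^*$ is connected and has degrees $4h(v)+2$. Orient it along an Euler tour. Take $F_\pm=\emptyset$, and let $s_+=s_-$ be the successor map of the tour. Then $k(v)=2h(v)+1$, so the scheme is good.

Since $g_0(G^*)=1+\sum h(v)$, Corollary 5 gives the first assertion. The inequalities follow from Lemma 1 and $h(v)\le1+\deg(v)/4$. ∎

## 5. Constructing good schemes

An orientation is *balanced* if in-degree equals out-degree at every vertex.

**Lemma 6.** Let $n\ge2$ and $E(G)=C\sqcup F_+\sqcup F_-$, with all loops in $C$. Suppose that $C$ and $F=F_+\cup F_-$ are both connected spanning subgraphs. Suppose that $C$ has a balanced orientation in which each vertex $v$ is the head of at least
$$1+\max\{\deg_{F_+}(v),\deg_{F_-}(v)\}$$
non-loop arcs. Then $G$ has a good scheme.

*Proof.* Start with a scheme on $C$ in which $s_\pm$ are successor maps of directed Euler tours and $\mu_\pm$ are trivial. We insert the edges of $F$ one at a time. We claim that an edge $vv'$ can be inserted so as to change the parity of $k$ at either chosen end $v$, and nowhere else.

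Let $s,\mu$ be the permutations with the same sign as this edge. By the degree hypothesis, there are non-loop arcs $a,b,a'$ fixed by $\mu$, where $a\ne b$ have head $v$ and $a'$ has head $v'$. Replace $s$ by $s\cdot(a\ b)$. Replace $\mu$ by either $\mu\cdot(a\ a')$ or $\mu\cdot(b\ a')$. The two possible products are
$$s\mu\cdot(a\ b)(a\ a')\qquad\text{and}\qquad s\mu\cdot(a\ b)(b\ a').$$
The two 3-cycles here are inverse to each other, so one product is cyclic by Lemma 2. Make that choice. The permutation $\rho$ is multiplied by the transposition $(a\ b)$, which proves the claim.

Now choose a rooted spanning tree of $F$. Insert the edges outside it arbitrarily. Then insert the tree edges, working from the leaves toward the root. When inserting the edge from $v$ to its parent, choose the end that leaves $k(v)$ odd. At the end, only the root can have even $k$. ∎

**Proof of Theorem A.** For $n\ge5$ we have $g_0(K_n)=1+\lceil n(n-3)/4\rceil$. By Corollary 5, it suffices to find a good scheme on $K_n$. Below, any unspecified $F_\pm$ is empty and the corresponding $\mu_\pm$ is trivial.

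*The case $n\ge9$.* If $n$ is odd, let $F_-$ be a Hamilton cycle. If $n$ is even, let $F$ be a spanning tree with all degrees 1 or 3. Split it, working outward from a root, into $F_+$ and $F_-$ of maximum degree at most 2.

In both cases the complement $C$ has even degrees, each at least $\max\{6,n/2\}$. So $C$ is connected, and an Eulerian orientation has in-degrees at least 3. Apply Lemma 6.

*The case $n=7$.* Let $s_+=s_-$ be the successor map of an Euler tour. Then $k\equiv3$.

*The case $n=8$.* On $\mathbb Z_8$, take the arcs $j\to j+1$, $j\to j+2$ and $j\to j+3$. Let $F_-$ consist of the four edges $\{j,j+4\}$. Write $x_j$ for the arc $j-1\to j$.

Let $s_+=s_-$ come from an Euler tour that begins $x_1,\dots,x_8$. Such a tour exists because the other arcs form a connected balanced digraph. Let $\mu_-$ exchange $x_j$ and $x_{j+4}$. The first return map of $s_-\mu_-$ to these eight arcs is $x_j\mapsto x_{j+5}$, and every orbit meets them. So $s_-\mu_-$ is cyclic. Again $k\equiv3$.

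*The cases $n=5,6$.* On $\mathbb Z_n$, take the arcs $x_j:j-1\to j$ and $y_j:j+2\to j$. Define
$$s_+(x_j)=y_{j-2},\quad s_+(y_j)=x_{j+1},\qquad s(x_j)=x_{j+1},\quad s(y_j)=y_{j-2}.$$
Since $s_+^2(x_j)=x_{j-1}$, the permutation $s_+$ is cyclic. For $n=6$, let $F_-$ consist of the edges $\{j,j+3\}$, and let $\mu_-$ exchange $y_j$ and $y_{j+3}$.

For both values of $n$, the permutation $s\mu_-$ has two cycles: the $x_j$ and the $y_j$. Put $s_-=s\cdot(x_0\ y_0)$. Then $s_-\mu_-=s\mu_-\cdot(x_0\ \ \mu_-y_0)$ is cyclic, and $k(j)=1$ for $j\ne0$.

*The case $n=4$.* Lemma 1 gives first $g\ge2$ and then $g\ge3$. The arcs $j\to j+1$ and $j\to j+2$ on $\mathbb Z_4$ form a graph containing $K_4$, with $g_0=3$. The Euler tours
$$0,1,2,0,2,3,1,3,0\qquad\text{and}\qquad 2,3,0,2,0,1,3,1,2$$
pair incoming with outgoing arcs differently at every vertex. So they define a tight scheme, and Corollary 5 applies. ∎

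## 6. Highly connected graphs

We use the Tutte–Nash-Williams theorem [T, N]. It states that a graph has $k$ edge-disjoint spanning trees if and only if every partition of its vertices into $p$ parts has at least $k(p-1)$ crossing edges. In particular, a $2k$-edge-connected graph has $k$ such trees, even after one edge is deleted.

The next lemma is due to Király, Lau and Singh [KLS]. We include their argument for the case we need. For a vector $x$ indexed by edges, $x(A)$ denotes $\sum_{e\in A}x_e$. We write $\delta(v)$ for the set of edges at $v$.

**Lemma 7.** Let $M$ be a matroid on the edge set $E$ of a loopless graph. Let $S$ be a set of vertices, with an integer $b_v$ for each $v\in S$. Suppose some $x$ in the base polytope of $M$ satisfies $x(\delta(v))\le b_v$ for all $v\in S$. Then $M$ has a base with degree at most $b_v+1$ at every $v\in S$.

*Proof.* Induct on $|E|+|S|$, the case $E=\emptyset$ being trivial. Take $x$ to be a vertex of the feasible polytope. If some $x_e=0$, delete $e$. If some $x_e=1$, contract $e$ in $M$, remove it from the graph, and lower the bounds at its ends by 1. If some $v\in S$ has $|\delta(v)|\le b_v+1$, remove $v$ from $S$. In each case induction applies.

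Suppose none of these cases occurs, and let $r$ be the rank of $M$. Then $\sum_{e\in\delta(v)}(1-x_e)\ge2$ for each $v\in S$. Summing gives $|S|\le|E|-r$, with equality only if every edge has both ends in $S$.

The sets whose rank constraint holds with equality are closed under union and intersection. Their indicator vectors are therefore spanned by those of a chain $\emptyset\ne E_1\subsetneq\dots\subsetneq E_p=E$ of such sets. The positive integers $x(E_j)$ strictly increase, so $p\le r$.

Since $x$ is a vertex, the $p+|S|\le|E|$ vectors $\mathbf 1_{E_j}$ and $\mathbf 1_{\delta(v)}$ span $\mathbb R^E$. So they are independent and $|S|=|E|-r$. But then $\sum_{v\in S}\mathbf 1_{\delta(v)}=2\cdot\mathbf 1_E$, a contradiction. ∎

**Lemma 8.** Let $n\ge2$, and let $U$ be a union of six edge-disjoint spanning trees of $G$. There is a connected spanning subgraph $F=F_+\sqcup F_-$ of $U$ such that $G-E(F)$ has even degrees and, with $f(v)=\deg_F(v)$,
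$$f(v)\le\lceil\deg_U(v)/3\rceil+1,\qquad \deg_{F_\pm}(v)\le\max\{2,\lceil f(v)/2\rceil\}.$$

*Proof.* Consider the union of two copies of the graphic matroid of $U$. Its bases are the unions of two disjoint spanning trees. The constant vector $1/3$ is the average of three bases. Lemma 7 gives disjoint spanning trees $T,T'$ whose union has degrees at most $\lceil\deg_U(v)/3\rceil+1$.

Any vertex set of even size is the set of odd-degree vertices of some subgraph of $T'$. So we can choose $J\subseteq T'$ such that deleting $F=T\cup J$ from $G$ leaves even degrees.

If $F$ has vertices of odd degree, join them all to a new vertex. Assign signs alternately along an Euler tour starting at the new vertex. If all degrees of $F$ are even, some vertex has degree 2, because $|F|\le2n-2$. In that case start the alternating tour there. This gives the required $F_\pm$. ∎

**Lemma 9.** Suppose $G$ has seven edge-disjoint spanning trees and every vertex meets at least 13 non-loop edges. Then $G$ has a good scheme.

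*Proof.* Apply Lemma 8 to six of the trees. The complement $C$ of $F$ contains the seventh, so it is connected. Give $C$ an Eulerian orientation.

Let $v$ meet $d\ge13$ non-loop edges, and put $f=f(v)$. Then $f\le\lceil(d-1)/3\rceil+1$. This implies $2f\le d-2$: for $d=13$ we have $f\le5$, and for $d\ge14$ we have $2f\le2(d+4)/3\le d-2$.

The number of non-loop arcs with head $v$ is the integer $(d-f)/2$. It is at least $\lceil f/2\rceil+1$, and at least 3. So Lemma 6 applies. ∎

**Proof of Theorem B.** Combine the Tutte–Nash-Williams theorem, Lemma 9 and Corollary 5. ∎

**Proof of Theorem D(a).** Let $e_0$ be a non-loop edge. The graph $G-e_0$ satisfies the hypotheses of Lemma 9. Since $(m-1)-n=\beta-2$ is even, it has a tight scheme by Lemma 3. Proposition 4 gives a cellular systolic embedding of $G$ of genus $\beta/2$. ∎

## 7. Proof of Theorem D(b)

By (a), we may assume that $\beta$ is odd. We modify the construction so that exactly one diagonal keeps length 1.

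**A scheme with prescribed initial paths.** Take ten edge-disjoint spanning trees. A simple graph without even cycles has at most $3(n-1)/2$ edges, so the union of the first two trees contains an even cycle.

Write this cycle as two vertex-disjoint paths $A_\pm$ of equal length $\ell\ge1$, directed from $u_\pm$ to $v_\pm$, together with the edges $e_0=u_+u_-$ and $e_1=v_+v_-$. Put $G_0=G-e_0-e_1$.

Apply Lemma 8 to $G_0$ and six of the other eight trees. Let $C$ be the complement of $F$ in $G_0$. A vertex of degree $d\ge19$ in $G_0$ has $f\le\lceil(d-2)/3\rceil+1$, so $2f\le d-4$. Therefore
$$\tfrac12\deg_C(v)\ge2+\max\{\deg_{F_+}(v),\deg_{F_-}(v)\}. \tag{4}$$

Deleting the edges of $A_\pm$ from $C$ leaves a graph containing two disjoint spanning trees. Its odd-degree vertices are $u_\pm$ and $v_\pm$. By Menger's theorem, it has two edge-disjoint paths from $\{v_+,v_-\}$ to $\{u_+,u_-\}$ with four distinct ends. Direct them in this way, and orient the remaining edges along cycles. This extends the directions on $A_\pm$ to a balanced orientation of $C$.

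Replacing $A_+$ by a single arc leaves a connected balanced digraph. So $C$ has a directed Euler tour containing $A_+$ as a subwalk. The same holds for $A_-$.

Run the proof of Lemma 6 starting from these two tours. Call the arcs of $A_\pm$ other than the last one *frozen* for the sign $\pm$. By (4), we never need to select an arc frozen for the sign being used.

Then run the proof of Lemma 3, which applies because $|E(G_0)|-n=\beta-3$ is even. At each vertex, use a sign whose path $A_\pm$ avoids that vertex. The result is a tight scheme on $G_0$ in which $W_\pm$ contains $A_\pm$ as a subwalk.

Start $W_\pm$ with $A_\pm$, and build $\Pi$ as in Step 1 of Proposition 4. We omit Step 3. Then $\ell\in Z$, and the diagonal $[\ell,\ell+i]$ joins $v_-$ to $v_+$.

**Claim.** There is $\tau$ with $\phi_\ell(\tau)=0$ and $\phi_j(\tau)>0$ for all $j\in Z\setminus\{\ell\}$.

*Proof.* Suppose not. Gordan's theorem says that finitely many linear forms are simultaneously positive somewhere unless a nontrivial nonnegative combination of them vanishes. Applying it on $\ker\phi_\ell$ gives a nontrivial relation $\sum_{j\in Z}\lambda_j\phi_j=0$ with $\lambda_j\ge0$ for $j\ne\ell$.

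For $1\le h\le L$, put $\Lambda(h)=\sum_{j\in Z,\ j\ge h}\lambda_j$. The coefficient of $\tau_a$ in the relation gives $\Lambda(\pi_+(a))=\Lambda(\pi_-(a))$.

The function $\Lambda$ is nonconstant. It is nonincreasing on $\{1,\dots,\ell\}$ and on $\{\ell+1,\dots,L\}$. So it attains its maximum on a nonempty proper subset of the form
$$I=\{1,\dots,p\}\cup\{\ell+1,\dots,q\},\qquad 0\le p\le\ell\le q\le L,\quad q\in Z\cup\{L\}.$$
The positions in $I$ are occupied by the same set of arcs in both walks.

Let $x_\pm$ be the vertex reached after $p$ steps of $A_\pm$. Let $y_+,y_-$ be the vertices at the corners $q+i,q$. Taking the boundary of the common 1-chain gives
$$x_+-u_++y_+-v_+=x_--u_-+y_--v_-.$$
The four vertices $u_\pm,v_\pm$ are distinct, so $\{x_\pm,y_\pm\}=\{u_\pm,v_\pm\}$. Since $A_\pm$ are paths, there are two cases.

- If $p=0$ and $y_\pm=v_\pm$, let $R$ be the part of $\Pi$ between $[\ell,\ell+i]$ and $[q,q+i]$.
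- If $p=\ell$ and $y_\pm=u_\pm$, let $R$ be the part between $[q,q+i]$ and $[L,L+i]$.

Because $I$ is nonempty and proper, the top and bottom of $R$ are nontrivial closed walks, based at $y_+$ and $y_-$. Their sides are paired among themselves, and they contain no arc of $A_+\cup A_-$.

Let $N$ be the set of vertices other than $y_\pm$ visited by these walks. It is nonempty because $G$ has no loops. Going around a vertex of $N$ on the surface never leaves $R$. So every edge of $G_0+e_0$ at that vertex lies on these walks.

The two vertices in $\{u_\pm,v_\pm\}\setminus\{y_\pm\}$ meet arcs of $A_\pm$, so they are not in $N$. In particular, $e_1$ does not meet $N$. Thus $\{y_+,y_-\}$ separates $N$ from those two vertices in $G$. This contradicts 3-connectedness and proves the claim. ∎

The form $\phi_\ell$ is nonzero because $A_+$ and $A_-$ are disjoint. Choose $\tau',\tau''$ close to $\tau$ with $\phi_\ell(\tau')<0<\phi_\ell(\tau'')$, so that all the other $\phi_j$, $j\in Z$, are positive on the segment $[\tau',\tau'']$.

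Apply the perturbation of Step 4, with one sufficiently small $\varepsilon$ for the whole segment. All sides have length 1. Every other saddle connection is longer, except possibly the diagonal at $\ell$. By (3), this diagonal is shorter than 1 at $\tau'$ and longer than 1 at $\tau''$. So its length is exactly 1 at some intermediate parameter.

At that parameter the systolic graph is $G_0+e_0+e_1=G$. Its complement consists of two disks, so the genus is $(\beta-1)/2$. ∎

## References

[D] A. Dey, *Systolic Geometry and Combinatorics of Surfaces*, Ph.D. thesis, IIT Kanpur, 2026; arXiv:2610.40750.

[DS] A. Dey and B. Sanki, Systolic embedding of graphs on translation surfaces, *Geom. Dedicata* 219 (2025), Paper No. 91; arXiv:2507.09182.

[EE] M. N. Ellingham and J. A. Ellis-Monaghan, Bi-eulerian embeddings of graphs and digraphs, arXiv:2404.00325.

[KLS] T. Király, L. C. Lau and M. Singh, Degree bounded matroids and submodular flows, *Combinatorica* 32 (2012), 703–720.

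[M] H. Masur, Interval exchange transformations and measured foliations, *Ann. of Math.* 115 (1982), 169–200.

[N] C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, *J. London Math. Soc.* 36 (1961), 445–450.

[T] W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, *J. London Math. Soc.* 36 (1961), 221–230.

[V] W. A. Veech, Gauss measures for transformations on the space of interval exchange maps, *Ann. of Math.* 115 (1982), 201–242.

[X] N. H. Xuong, How to determine the maximum genus of a graph, *J. Combin. Theory Ser. B* 26 (1979), 217–225.
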